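# Exact critical points and phase diagram of Kerr–Newman–AdS black holes in Kaniadakis statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged anti-de Sitter (AdS) black holes with Kaniadakis entropy are known to have a van der Waals-like critical point to second order in the deformation parameter $\kappa$. We determine the phase structure analytically for the whole Kerr–Newman–AdS family, with no expansion in $\kappa$, the charge $Q$ or the angular momentum $J$. There is a sharp threshold $\kappa_*=\Lambda/(\pi\sqrt{Q^4+4J^2})$, where $\Lambda$ increases strictly with $|J|/Q^2$ and lies between $0.028$ and $0.07$. Exactly two critical points exist below the threshold, one degenerate point at it, and none above it. Below the threshold, the first-order transition occupies a single pressure interval, whose lower part is always reentrant. As $\kappa\to\kappa_*$, this interval closes like $(\kappa_*-\kappa)^{3/2}$, with limiting proportions independent of $Q$ and $J$. The same classification holds for a broad class of generalized entropies.

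## I. Introduction

Black holes (BHs) carry entropy and temperature [1], and in AdS spacetime they also undergo phase transitions. At fixed charge or angular momentum, small and large BHs are separated by a first-order transition that ends at a critical point [2,3]. When the cosmological constant is treated as a pressure [4,5], this becomes a close analogue of the liquid–gas transition [6]. The critical point is known analytically for charge alone or rotation alone [6,7]. With both present, it has been located numerically [8].

It is natural to ask how much of this picture depends on the area law. The relativistic statistics of Kaniadakis [9] suggests replacing the Bekenstein–Hawking entropy by

$$S=\frac1\kappa\sinh(\kappa S_{BH}),\qquad \kappa>0,\tag{1}$$

in units $\hbar=c=k_B=G=1$. Luciano and Saridakis [10] applied Eq. (1) to static charged AdS BHs. They obtained a critical point to order $\kappa^2$, a van der Waals-like transition and mean-field exponents. Their critical values were later used to study the kinetics of the transition [11].

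Subsequent work indicates that this is incomplete. Hazarika, Bhattacharjee and Phukon [12] examined rotating BHs at selected parameter values. They found either two or four branches, the last being an unstable "ultra-large" one. Baruah and Phukon [13] found the same branch for static dyonic BHs in a small-$\kappa$ expansion, and two critical charges appear in a static holographic example in Ref. [14]. To our knowledge, the literature contains no general count of the critical points and no criterion for the transition to survive. Rotation is the main obstacle, since the mass is then a nonlinear function of the pressure and of $Q^2$ and $J^2$.

In this work we settle both questions for all $\kappa>0$ and all $(Q,J)\ne(0,0)$. We prove that the number of critical points is two, one or zero according to whether $\kappa$ is below, at or above a threshold $\kappa_*(Q,J)$. We then find the sequence of phases on every isobar. It includes a reentrant transition, a phenomenon known from Born–Infeld and higher-dimensional rotating BHs [15,16]. The critical point of Ref. [10] is the static, small-$\kappa$ limit of one of our two points.

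Section II sets up the thermodynamics. Section III counts the critical points and locates the threshold. Section IV derives the phase diagram and the critical behavior, and Sec. V contains our conclusions.

## II. Kaniadakis thermodynamics of charged rotating AdS black holes

As in Refs. [10,12], we keep the Einstein–Maxwell solution and its mass, and change only the entropy. We work at fixed $Q$ and $J$, with $P>0$, and define

$$s=\frac{S_{BH}}{\pi},\qquad p=\frac{8\pi P}{3},\qquad Z=\sqrt{Q^4+4J^2},\qquad \chi=\frac{Q^2}{Z}\in[0,1].$$

Unless stated otherwise, $Z>0$. The Kerr–Newman–AdS mass formula [3,5] is

$$\begin{aligned}F\equiv4M^2&=\frac{(Q^2+s+ps^2)^2+4J^2(1+ps)}{s}\\&=\frac{Z^2}{s}+2Q^2+4J^2p+(1+2pQ^2)s+2ps^2+p^2s^3 .\end{aligned}\tag{2}$$

The temperature and volume are $T=M_S$ and $V=M_P$. A variable used as a subscript denotes a partial derivative, and $M^{(n)}=\partial_S^nM$. Since $F_s$ increases from $-\infty$ to $\infty$, the physical states $T>0$ form a half-line $s>s_{\rm ext}$.

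We treat Eq. (1) as one member of the class

$$S=\frac{\psi(x)}{\kappa},\qquad x=\pi\kappa s,\qquad \psi(x)=x+\sum_{n\ge3}\psi_nx^n,\tag{3}$$

where $\psi$ is entire and the $\psi_n$ are nonnegative and not all zero. The class contains $\sinh x$ and all its nonlinear Taylor truncations. Define

$$\bar u=\frac{x\psi''}{\psi'},\qquad \bar t=\frac{x^2\psi'''}{\psi'} .$$

For Kaniadakis entropy, $\bar u=x\tanh x$ and $\bar t=x^2$.

Average over $n$ with the weights $n\psi_nx^{n-1}/\psi'$, where $\psi_1=1$ and $\psi_2=0$. Then $\bar u=\langle n-1\rangle$, $\bar u+\bar t=\langle(n-1)^2\rangle$ and $\bar t-\bar u=\langle(n-1)(n-3)\rangle$. Applying $x\partial_x$ to an average gives a covariance with $n$. Hence

$$0<\bar u\le\bar t,\qquad \bar u'>0,\qquad(\bar u+\bar t)'>0 .\tag{4}$$

Both functions vanish as $x\to0$, and $\bar u>1$ for large $x$. We denote by $x_0$ the unique root of $\bar u+\bar t=1/4$.

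For the mass we use the dimensionless variables

$$b=ps,\quad c=\frac{Q^2}{s},\quad h=\frac{4J^2}{s^2},\quad y=\frac Zs,\quad N=1+b+c,\quad K=1+3b-c,$$

so that $y^2=c^2+h$. The quantities $F_k=s^{k-1}\partial_s^kF$ are

$$\begin{aligned}F_0&=N^2+h(1+b),& F_1&=NK-h=1+4b+3b^2+2bc-y^2,\\ F_2&=4b+6b^2+2y^2,& F_3&=6(b^2-y^2).\end{aligned}\tag{5}$$

Physical states have $F_1>0$, and therefore $K>0$. With

$$w=\frac{sM_s}{M},\qquad u=\frac{sM_{ss}}{M_s},\qquad t=\frac{s^2M_{sss}}{M_s},$$

differentiation of $F=4M^2$ gives

$$F_1=2wF_0,\qquad F_2=(w+u)F_1,\qquad F_3=(t+3wu)F_1 .\tag{6}$$

Here $0<w<3/2$, because $2w$ is a weighted mean of the exponents in Eq. (2). Without rotation,

$$u=\frac12-\frac{1-2c}{K},\qquad u+t=\frac14-\frac{2c}{K}\qquad(h=0).\tag{7}$$

The volume is proportional to $F_p/\sqrt F$. The quantities $g_k=s^{k-2}\partial_s^kF_p$ are

$$g_0=2N+h,\qquad g_1=2(2+3b+c),\qquad g_2=4+12b .\tag{8}$$

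The sign of $V_S$ is that of $2F_0g_1-F_1g_0$. Since $N,K<g_1/2$ and $K<3(1+b)$, we have $F_1g_0\le NK(2N+h)<2F_0g_1$. Thus $T_P=V_S>0$ in every physical state.

Along an isotherm, $(\partial P/\partial V)_T=-T_S/(V_S^2-V_PT_S)$. The critical point conditions $(\partial P/\partial V)_T=(\partial^2P/\partial V^2)_T=0$ are therefore equivalent to $T_S=T_{SS}=0$. Moreover,

$$s\partial_s\ln T=u-\bar u,\qquad (s\partial_s)^2\ln T=t-\bar t+(u-\bar u)(1-u-\bar u).\tag{9}$$

A critical point is thus a physical solution of

$$u(b,c,h)=\bar u(x),\qquad t(b,c,h)=\bar t(x).\tag{10}$$

## III. Critical points

### A. Bounds on critical states

Consider any physical state with

$$t\ge u>0,\tag{11}$$

allowing also $Z=0$. By Eq. (4), every critical point is such a state.

Equation (6) gives $F_3>0$, so $y<b$ and $F_1>1$. The inequality $F_3<F_2$ reads $t+3wu<w+u$. Together with (11), it gives $u<1/3$ and $t<2$. Hence

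$$0<d\equiv t-3u^2<2 .\tag{12}$$

It follows that $F_3-3uF_2=d\,F_1>0$, and so $u<b/(2+3b)$.

At fixed $b$ and $c$, Eq. (5) shows that $w$ decreases with $h$, while $u=F_2/F_1-w$ increases. Comparison with Eq. (7) yields

$$K(1-2u)\le2(1-2c).\tag{13}$$

In particular, $(1+3b)(1-2u)\le2$. Inserting $u<b/(2+3b)$ gives $(3b-2)(b+1)<0$. Thus $b<2/3$ and $u<1/6$, and Eq. (13) then gives $3b+5c<2$.

Finally, $h<(b-c)(b+c)$ and $(b+c)(2+b)<2$, so

$$F_1-F_0=2N(b-c)-h(2+b)>0 .$$

We have obtained

$$y<b<\frac23,\qquad u<\frac{b}{2+3b}<\frac16,\qquad 3b+5c<2,\qquad w>\frac12 .\tag{14}$$

A further bound comes from

$$E\equiv F_1\left(u+t-\tfrac14\right)=F_3+(1-3w)F_2+\left(3w^2-w-\tfrac14\right)F_1 .$$

Lower $h$ to zero at fixed $b$ and $c$. The inequalities $w>1/2$ and $u<1/6$ persist, and $w_h<0$. Along this path,

$$E_h=-\tfrac{15}{4}-5w-3w^2+w_hF_1(3w-1-3u)<-7 .$$

Since $E=-2cN$ at $h=0$, we conclude that

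$$2cN+7h\le F_1\left(\tfrac14-u-t\right).\tag{15}$$

Every critical point with $Z>0$ therefore has $x<x_0$. Using $F_1\le NK$, $\tfrac14-u-t\le\tfrac14(1-2u)$, Eq. (13) and $N<5/3$, we also find

$$6c+8h\le1 .\tag{16}$$

### B. Response to pressure, charge and spin

The critical point equations can be written as

$$\mathcal A\equiv F_{SS}-\frac{F_S^2}{2F}=8MT_S=0,\qquad \mathcal C\equiv F_{SSS}=8MT_{SS}+24TT_S=0 .\tag{17}$$

We now show that the parameter derivatives of $\mathcal A$ and $\mathcal C$ have fixed signs.

At a critical point, a variation $\delta F=\varphi(s)$ produces

$$\begin{aligned}(sS_s)^2\,\delta\mathcal A&=s^2\varphi''-(2w+u)s\varphi'+2w^2\varphi,\\ (sS_s)^3\,\delta\mathcal C&=s^3\varphi'''-3us^2\varphi''-d\,s\varphi' .\end{aligned}$$

For $\varphi=s^k$ the right-hand sides are $A_ks^k$ and $C_ks^k$, where

$$A_k=k(k-1)-(2w+u)k+2w^2,\qquad C_k=k(k-1)(k-2-3u)-kd .$$

Clearly $A_{-1},A_0>0$ and $C_0=0$. By Eq. (12), $C_{-1}$, $C_1$ and $C_2$ are negative.

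Take $p$, $q=Q^2$ and $z=Z^2$ as independent parameters, so that $4J^2=z-q^2$. From $F_z=1/s+p$ we get $\mathcal A_z>0$ and $\mathcal C_z<0$.

Next, $F_q=2(1-pq+ps)$ gives $\mathcal C_q<0$. The sign of $\mathcal A_q$ is that of

$$(1-bc)A_0+bA_1=2w\,[\,w(1+b-bc)-b\,]-bu .$$

Equation (14) implies $b(1+c+2u)<b(26-9b)/15<8/9$. As $w>1/2$, the displayed expression exceeds $\tfrac12[1-b(1+c+2u)]>0$.

For the pressure, note that

$$pF_p-2F=-\frac{2z}{s}+\text{const}-2(1+pq)s-2ps^2 .$$

The quantity $\mathcal C$ is linear in $F$ and vanishes at the critical point, so $\mathcal C_p>0$. Since $F_p=4J^2+2qs+2s^2+2ps^3$, the sign of $\mathcal A_p$ is that of

$$w^2h+(cA_1+A_2+bA_3).$$

We have $0\le c<b$, $A_2\ge-2u$, $A_3\ge\tfrac32-3u$ and $A_1+A_3=2A_2+2$. The term in parentheses therefore lies between the two numbers

$$\begin{aligned}A_2+bA_3&\ge\tfrac32b-u(2+3b),\\ (1+2b)A_2+2b&\ge2[\,b-u(1+2b)\,].\end{aligned}$$

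Both are positive by Eq. (14). At every critical point, including those with $Z=0$, we thus have

$$\mathcal A_p,\ \mathcal A_q,\ \mathcal A_z,\ \mathcal C_p>0,\qquad \mathcal C_q,\ \mathcal C_z<0 .\tag{18}$$

We need one more sign. Suppose that a critical point is degenerate, meaning $M^{(4)}=0$. Let $L(s)=M_c+T_c\,[S(s)-S_c]$, where the label $c$ denotes values at that point. Then $M-L$ and its first four derivatives vanish there. In the identity

$$sF-4sL^2=4s(M+L)(M-L),$$

the term $sF$ is a quartic polynomial in $s$. Taking five derivatives at the critical point gives

$$8sM\,(S_s)^5M^{(5)}=-4\,\partial_s^5(sL^2).$$

By Eq. (3), $L$ and its first three derivatives are positive there, and the higher ones are nonnegative. Hence, at a critical point,

$$M^{(4)}=0\quad\Longrightarrow\quad M^{(5)}<0 .\tag{19}$$

### C. Number of critical points

Multiplying $s$, $Q^2$, $J$, $1/p$ and $1/\kappa$ by a common factor leaves Eq. (10) unchanged. The number of critical points therefore depends only on $\chi$ and on

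$$\lambda=\pi\kappa Z=xy .$$

Fix $\chi$ and rescale to $\pi\kappa=1$, so that $s=x$, $q=\chi\lambda$ and $z=\lambda^2$. Let $\Gamma$ be the set of all critical points $(x,p,\lambda)$ with $\lambda>0$.

By Eq. (18), $\mathcal A_\lambda>0>\mathcal C_\lambda$ on $\Gamma$, and so

$$D\equiv\mathcal A_\lambda\mathcal C_p-\mathcal A_p\mathcal C_\lambda>0 .\tag{20}$$

The implicit function theorem shows that each component of $\Gamma$ is an analytic graph $p(x),\lambda(x)$ over an open subinterval of $(0,x_0)$. On $\Gamma$ we have $\mathcal A_S=0$ and $\mathcal C_S=8MM^{(4)}$. Hence

$$\frac{d\lambda}{dS}=\frac{8M\mathcal A_p}{D}\,M^{(4)},\qquad \frac{dp}{dS}=-\frac{\mathcal A_\lambda}{\mathcal A_p}\frac{d\lambda}{dS}.\tag{21}$$

Where $\lambda$ is stationary, so is $p$. The derivative of $M^{(4)}$ along $\Gamma$ is then $M^{(5)}$, which is negative by Eq. (19). Every stationary point of $\lambda(x)$ is thus a nondegenerate maximum.

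We next show that $\Gamma$ has exactly one component. Let $\hat x>0$ be an endpoint of the interval of a component. By Eq. (14), $(b,y)$ has a limit point as $x\to\hat x$. Any such limit solves Eq. (10), because $F_1>1$ along $\Gamma$.

If the limit had $y>0$, it would belong to $\Gamma$ and the graph would extend past $\hat x$. It therefore has $y=0$. Equation (7) then forces

$$\hat x=x_0,\qquad b=b_0,\qquad \frac1{1+3b_0}=\frac12-\bar u(x_0).\tag{22}$$

So every component covers all of $(0,x_0)$ and tends to the neutral, static critical point (22).

The signs (18) also hold at that point. We may apply the implicit function theorem there, with unknowns $(p,\lambda)$ if $\chi>0$ and $(p,z)$ if $\chi=0$. Exactly one solution curve passes through the point, so $\Gamma$ has at most one component.

For existence, note that $u+t\equiv1/4$ when $y=0$. Equations (9) and (4) then give

$$(s\partial_s)^3\ln T=-x(\bar u+\bar t)'<0$$

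at the point (22). Thus $M^{(4)}<0$ there. By Eq. (21), with $z$ in place of $\lambda$ if $\chi=0$, the solution curve enters the region $\lambda>0$ for $x<x_0$.

The function $\lambda=xy$ is positive on $(0,x_0)$ and tends to zero at both ends. All its stationary points are strict maxima, so it has exactly one. Denoting its maximum value by $\Lambda(\chi)$, we arrive at the threshold

$$\boxed{\ \kappa_*(Q,J)=\frac{\Lambda(\chi)}{\pi\sqrt{Q^4+4J^2}}\ }\tag{23}$$

and at the following classification.

- For $0<\kappa<\kappa_*$ there are exactly two critical points. The one with smaller entropy, $\mathsf C_+$, has $M^{(4)}>0$. The other, $\mathsf C_-$, has $M^{(4)}<0$.
- For $\kappa=\kappa_*$ there is exactly one, with $M^{(4)}=0$ and $M^{(5)}<0$.
- For $\kappa>\kappa_*$ there is none.

At its own temperature, $\mathsf C_+$ is a local minimum of $M-TS$, whereas $\mathsf C_-$ is a local maximum.

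Varying $\chi$ at fixed $x$ gives

$$\frac{\partial\lambda}{\partial\chi}=-\frac{\lambda\,(\mathcal A_q\mathcal C_p-\mathcal A_p\mathcal C_q)}{D}<0 .\tag{24}$$

Hence $\Lambda$ decreases strictly from its Kerr–AdS value $\Lambda(0)$ to its static value $\Lambda(1)$.

The critical pressures $P_\pm$ are monotonic too. Return to the unscaled variables and differentiate $u=\bar u$ along either critical point at fixed $Q$ and $J$. The terms in $ds$ cancel, leaving $u_p\,dp=\pi s\,\bar u'\,d\kappa$. Since $u_p$ has the sign of $\mathcal A_p$, both $P_+$ and $P_-$ increase strictly with $\kappa$.

### D. Static limit and size of the threshold

In this subsection $\psi=\sinh x$. For $J=0$, Eqs. (7) and (10) can be solved explicitly. With $\Delta=3-8x\tanh x-4x^2$, the critical points are the roots $x\in(0,x_0)$ of

$$\pi\kappa Q^2=\frac{x\,(1-4x\tanh x-4x^2)}{2\Delta}.\tag{25}$$

Their horizon radius, temperature and pressure are

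$$r_c^2=\frac{x}{\pi\kappa},\qquad T_c=\frac1{\pi r_c\,\Delta\cosh x},\qquad P_c=\frac{3+12x\tanh x+4x^2}{16\pi r_c^2\,\Delta}.\tag{26}$$

In terms of the specific volume $v_c=2r_c$,

$$\frac{P_cv_c}{T_c}=\frac{(3+4x^2)\cosh x+12x\sinh x}{8}.\tag{27}$$

The smaller root is $x=6\pi\kappa Q^2[1+144\pi^2\kappa^2Q^4+O(\kappa^4)]$. Equations (26) and (27) then reproduce the critical values of Ref. [10], including $P_cv_c/T_c=\frac38+\frac{315}{4}\pi^2Q^4\kappa^2+\dots$. The larger root has $r_c\sim\kappa^{-1/2}$, so a power series in $\kappa$ cannot detect it.

The right-hand side of Eq. (25) peaks near $x=0.235$, with $\Lambda(1)\simeq0.0282$. Thus $\kappa_*\simeq0.00897/Q^2$ for static BHs. For the charge $Q=0.25$ used in Ref. [10], this is $\kappa_*\simeq0.143$. The value $\kappa=0.15$ also considered there already lies beyond the threshold.

For $Q=0$ we have $\lambda^2=th$. Equation (15) gives $u<1/8$ and $t<1/4$. Equation (13) then gives $K<8/3$ and $N<14/9$. Also $u\ge t(1-t/3)>11t/12$. Using Eq. (15) once more,

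$$\lambda^2<\frac{16}{27}\,t\left(\frac14-\frac{23}{12}t\right)\le\frac1{207}.$$

Combined with Eq. (24), this yields, for every ratio of charge to spin,

$$0.028<\Lambda(1)\le\Lambda(\chi)\le\Lambda(0)<0.07 .\tag{28}$$

As a comparison, the four-branch Kerr–AdS example of Ref. [12] has $J=0.2$ and $\kappa=0.015$. This gives $\lambda\simeq0.019$, which is indeed below the threshold.

## IV. Phase transitions

### A. Heat capacity and black hole branches

We return to the general entropy (3). The heat capacity is $C_P=T/T_S$. We call a maximal interval on which $T(S)$ is monotonic a *branch*. It is locally stable if $T$ increases on it.

Near extremality, $u\to+\infty$ and $T_S>0$. For large $s$, we have $u\to1/2$ and $\bar u>1$, so $T$ decreases to zero. Both statements hold locally uniformly in $P$. The number of zeros of $T_S$ can therefore change only at a critical pressure, where a zero fails to be simple.

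At a zero of $T_S$ with $T_{SS}\ge0$, Eq. (9) gives $t\ge\bar t\ge\bar u=u>0$. The bounds (14) apply, so

$$pZ=by<\frac49 .\tag{29}$$

At higher pressures every stationary point of $T$ is a strict maximum, and there is exactly one.

Near a nondegenerate critical point,

$$T_S\simeq T_{SP}\,\delta P+\tfrac12M^{(4)}\,\delta S^2,\qquad T_{SP}>0,$$

where the sign follows from $\mathcal A_p>0$. As $P$ is lowered, a pair of zeros is created at $\mathsf C_+$ and a pair is destroyed at $\mathsf C_-$. Only one zero exists above both critical pressures, so the creation must come first. Hence $P_-<P_+$.

For $\kappa<\kappa_*$ and $P_-<P<P_+$, the heat capacity thus diverges at exactly three entropies $S_1<S_2<S_3$. They separate four branches: stable small (SBH), unstable intermediate, stable large (LBH) and unstable ultra-large BHs. The sign of $T_S$ between the merging zeros shows that $S_1$ and $S_2$ merge at $P_+$, while $S_2$ and $S_3$ merge at $P_-$.

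In every other case there are exactly two branches, one stable and one unstable. This includes $P=P_\pm$ and $\kappa=\kappa_*$, because any additional sign changes of $T_S$ would persist under a small change of $P$ or $\kappa$.

### B. Convexity of the thermodynamic volume

Assume $\kappa<\kappa_*$ and $P_-<P<P_+$. To order the transitions in pressure, we show that $V(S)$ is strictly convex up to $S_3$.

From $V\propto F_p/\sqrt F$, the quantity $2sV_{ss}-V_s$ is a positive multiple of

$$(4g_2-2g_1)F_0^2-4g_1F_0F_1+(3F_1^2+F_0F_1-2F_0F_2)\,g_0=h\,X(h).$$

Substituting Eqs. (5) and (8) gives

$$\begin{aligned}X(h)={}&2cN\left[2N(3+4b-2c)+3K^2\right]\\&+\left[10+41b+58b^2+27b^3-(10+30b+2b^2)c-(4+5b)c^2\right]h\\&-(2+5b)h^2 .\end{aligned}\tag{30}$$

The physical range is $0\le h<NK$. At its upper end,

$$X(NK)=4N\,[N+(1+b)K]\,[(1+b)(1+3b)-3bc].\tag{31}$$

Both $3+4b-2c$ and $(1+b)(1+3b)-3bc$ are positive. For $b\le1/2$, this follows from $c<1+3b$. For $b>1/2$, it follows from $c\le y<1$, since Eq. (29) holds at $P_+$ and hence at all lower pressures.

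The concave function $X$ is therefore nonnegative at both ends of the range, and so throughout it. This proves $sV_{ss}\ge V_s/2$, or

$$s\,(S_s)^2\,V_{SS}=sV_{ss}-\bar uV_s\ge\left(\tfrac12-\bar u\right)V_s .\tag{32}$$

It remains to show that $\bar u<1/2$ at $S_3$. A state with $\bar u\ge1/2$ has larger $s$ than the critical points, so it also obeys Eq. (16). From Eqs. (5) and (6),

$$\begin{aligned}F_0F_1(2u-1)={}&2N^3(2c-1)+h\big[5N^2+(1-b)NK\\&\quad+2(1+b)(4b+6b^2+2c^2)+(4+5b)h\big].\end{aligned}$$

The square bracket is less than $12N^3$, because $K\le3N$, $\,4b+6b^2+2c^2\le6N(N-1)$ and $h\le1/8$. The whole expression is then at most $N^3(4c+12h-2)$, which is negative by Eq. (16).

Such a state has $u<1/2\le\bar u$ and cannot be a zero of $T_S$. Hence $\bar u<1/2$ at $S_3$, and also below it by Eq. (4). Equation (32) gives

$$V_{SS}>0\qquad\text{for all physical }S\le S_3 .\tag{33}$$

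### C. Gibbs free energy

Among the BH solutions with given $T$ and $P$, we select the one with the lowest $G=M-TS$. An unstable solution is never selected, since it is a local maximum of $M(S)-TS$ preceded by a lower local minimum. A transition therefore requires four branches, and none occurs for $\kappa\ge\kappa_*$.

Let $\kappa<\kappa_*$ and $P_-<P<P_+$, and set $T_i=T(S_i)$. The SBH exists for $0<T\le T_1$, and the LBH for $T_2\le T\le T_3$. Since $T_S(S_i)=0$, we have $dT_i/dP=V_S(S_i)$. By Eq. (33),

$$\frac{d(T_3-T_1)}{dP}=V_S(S_3)-V_S(S_1)>0 .\tag{34}$$

The difference $T_3-T_1$ is negative near $P_-$ and positive near $P_+$. It vanishes at exactly one pressure $P_z$.

For $T_2\le T\le\min(T_1,T_3)$, let $S_{\rm sm}$ and $S_{\rm la}$ be the SBH and LBH entropies. Then

$$\Delta G(T)\equiv G_{\rm LBH}-G_{\rm SBH}=\int_{S_{\rm sm}}^{S_{\rm la}}[\,T(S)-T\,]\,dS .\tag{35}$$

This function is positive at $T_2$, and its derivative is $-(S_{\rm la}-S_{\rm sm})<0$. If $P\ge P_z$, it is negative at $T_1$, so there is exactly one coexistence temperature.

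If $P<P_z$, the outcome depends on the sign of $W(P)=\Delta G(T_3)$. Convexity gives

$$\frac{dW}{dP}=V(S_3)-V(S_{\rm sm})-(S_3-S_{\rm sm})\,V_S(S_3)<0 .\tag{36}$$

As $P\to P_-$, the integrand in Eq. (35) at $T=T_3$ becomes positive throughout the interior of the interval. At $P_z$ it is negative there. Thus $W$ vanishes at exactly one pressure $P_t$, and

$$0<P_-<P_t<P_z<P_+ .\tag{37}$$

For every $(Q,J)\ne(0,0)$ and $0<\kappa<\kappa_*$, the phase diagram is therefore as follows.

| Pressure | Sequence on heating |
|---|---|
| $P\ge P_+$ | A single stable branch, which passes through $\mathsf C_+$ when $P=P_+$ |
| $P_z\le P<P_+$ | SBH $\to$ LBH, first order |
| $P_t<P<P_z$ | SBH $\to$ LBH, first order; then LBH $\to$ SBH at $T_3$, zeroth order |
| $P\le P_t$ | No transition |

In the reentrant range, $G$ jumps by $-W>0$ at $T_3$, where the LBH branch ends. The coexistence line runs from $\mathsf C_+$ down to the positive pressure $P_t$. For the area law it would continue to $P=0$ [6].

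### D. Behavior near the critical points

Let $\tau=T-T_c$. Near $\mathsf C_+$,

$$\tau=V_S\,\delta P+V_{SS}\,\delta P\,\delta S+\tfrac16M^{(4)}\delta S^3+O(\delta P^2,\delta P\,\delta S^2,\delta S^4).$$

All three coefficients have been shown to be positive. Using $\delta V=V_S\,\delta S+V_P\,\delta P+\dots$, we obtain

$$\delta P=a_1\tau-a_2\,\tau\,\delta V-a_3\,\delta V^3+O(\tau^2,\tau\,\delta V^2,\delta V^4),\qquad a_i>0 .\tag{38}$$

The equal-area law gives $\delta V\simeq\pm\sqrt{-a_2\tau/a_3}$. The isothermal compressibility diverges as $1/|\tau|$, and the critical isotherm is cubic. The heat capacity $C_V=TV_P/(T_SV_P-V_S^2)$ stays finite. Hence

$$(\alpha,\beta,\gamma,\delta)=\left(0,\tfrac12,1,3\right)$$

for all $\kappa<\kappa_*$, at any charge and spin. This extends the perturbative exponents of Ref. [10] to their full range of validity. At $\kappa_*$ the cubic term vanishes, and Eq. (19) gives a quartic critical isotherm, $\delta P\propto\delta V^4$.

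Finally, we describe the approach to the threshold. By Eq. (19), near the degenerate point there is a unique entropy at which $T_{SSS}=0$. Measuring $\xi$ from it,

$$T=T_0+\eta\,\xi+\mu\,\xi^2-\nu\,\xi^4+O(\xi^5),\qquad\nu>0 .\tag{39}$$

Equations (18) and (20) show that $(\eta,\mu)$ are local coordinates on the $(P,\kappa)$ plane, with $\eta_P>0$.

Put $\mu=9\nu\rho^2$ with $\rho>0$, and scale $\xi\sim\rho$, $\eta\sim\rho^3$. The remainder in Eq. (39) is then of relative order $\rho$. To leading order, $\kappa_*-\kappa\propto\rho^2$, and pressure differences at fixed $\kappa$ are proportional to differences in $\eta$. The four pressures (37) are unique and are marked by sign changes, so their limits can be read from the quartic.

The conditions $T_\xi=T_{\xi\xi}=0$ give $\eta_\pm=\pm6\sqrt6\,\nu\rho^3$. The two maxima of $T$ have equal height at $\eta_z=0$. At $P_t$, the function $M-TS-G$ has a double zero at the SBH and a triple zero at $S_3$. It has no $\xi^4$ term, so it equals

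$$-\frac\nu5(\xi+3\rho)^2(\xi-2\rho)^3 .$$

This gives $\eta_t=-4\nu\rho^3$. Therefore, as $\kappa\to\kappa_*$ from below,

$$P_+-P_-\propto(\kappa_*-\kappa)^{3/2},\qquad \frac{P_+-P_z}{P_+-P_-}\to\frac12,\qquad\frac{P_z-P_t}{P_+-P_-}\to\frac1{3\sqrt6}.\tag{40}$$

These are the proportions of the standard swallowtail catastrophe. They do not depend on $Q$, $J$ or the choice of entropy within the class (3).

## V. Conclusions and Discussion

We have classified the critical points and the isobaric phase transitions of Kerr–Newman–AdS BHs with Kaniadakis entropy. The van der Waals behavior found in Ref. [10] persists near one critical point, for any charge and spin, precisely while $\kappa<\kappa_*$. It is always accompanied by a second, unstable critical point and by a reentrant range of pressures. At the threshold (23) the two points merge and the transition disappears. By Eq. (28), a first-order transition exists whenever $0<\pi\kappa\sqrt{Q^4+4J^2}\le0.028$, and none exists once this quantity reaches $0.07$.

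The derivation uses only the mass formula (2) and the form of the series (3). Truncating the Kaniadakis entropy at cubic or higher order therefore changes the value of the threshold but not the classification.

The results have three limitations. First, for $J\ne0$ the function $\Lambda(\chi)$ is determined by Eq. (10) and bounded by Eq. (28), but we have no explicit expression like Eq. (25). Second, $M(S)-TS$ is unbounded below at large $S$ for every $\kappa,T>0$. Our comparison is among equilibrium BH solutions, and the selected ones are only metastable against growth beyond the ultra-large branch. Third, the temperature $M_S$ used here and in Refs. [10,12] differs from the Hawking temperature, a known issue for generalized entropies [17]. Schemes that keep the Hawking temperature need a separate analysis, as does the Ruppeiner geometry near the threshold.
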